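\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}

\title[Optimal rates of mixing]{Optimal rates of mixing for circle maps
with logarithmic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahasi proved exponential decay of correlations for the circle maps
$x\mapsto x+a+L\ln|\Phi(x)|$, for a set of parameters $a$ whose measure
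tends to one as $L\to\infty$. We determine the order of the best rate.
For observables of H\"older exponent $\eta$ it is
$L^{-\min\{\eta,1/2\}}$ for most $a$. For every rate $\tau<1$ above a
constant multiple of this threshold, the parameters at which $\tau$
fails have measure of exact order $1/(L\tau^2)$. For $\eta<1/2$ we also
find the asymptotic constant. Our upper bound on the rate requires only
a Collet--Eckmann condition, with no assumption on recurrence.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Phi\colon\mathbb R\to\mathbb R$ be a $C^2$ function of period one
whose critical points are nondegenerate. Suppose that $\Phi$ has zeros
and that they are all simple. For $a\in[0,1)$ and large $L>0$, consider
the map of $S^1=\mathbb R/\mathbb Z$ given by
\begin{equation}
f=f_{a,L}\colon x\mapsto x+a+L\ln|\Phi(x)|.
\end{equation}
(Negative $L$ reduces to this case under $x\mapsto-x$.) It has a finite
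set $C$ of quadratic critical points, and it is undefined on the zero
set $S$ of $\Phi$. Neither $f'$ nor these two sets depend on $a$.

These maps arise as singular limits of return maps of periodically
forced differential equations; see Takahasi and Wang \cite{TW}. That
paper constructs parameter sets $\Delta(L)$, with $|\Delta(L)|\to1$, on
which the critical orbits expand at rate $L^{1/1000}$ and approach
$C\cup S$ slowly. For $a\in\Delta(L)$, Takahasi \cite[Theorem A]{T}
obtained an ergodic invariant probability equivalent to Lebesgue
measure, the Central Limit Theorem, and decay of correlations at some
unspecified exponential rate. Here we ask what the best rate is, and for
how many parameters a prescribed rate holds.

\subsection{Statements of the results}
Suppose that $f$ has an ergodic invariant probability $\mu$ equivalent
to Lebesgue measure. For $\eta\in(0,1]$ put
\begin{gather*}
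\Cor_n(\varphi,\psi)=\int(\varphi\circ f^n)\psi\,d\mu
-\int\varphi\,d\mu\int\psi\,d\mu,\\
\tau_\eta=\limsup_{n\to\infty}\
\sup\left\{|\Cor_n(\varphi,\psi)|\colon\|\varphi\|_\infty\le1,\
\|\psi\|_{C^\eta}\le1\right\}^{1/n},
\end{gather*}
where $\eta=1$ refers to the Lipschitz norm.\footnote{In the arXiv
version of \cite{T} the hypotheses on $\varphi$ and $\psi$ are printed
in the opposite order. The order used here is the one that its proof,
through \cite{Y2}, provides.} By uniform boundedness, $\tau_\eta$ is the
infimum of those $\tau$ for which $\Cor_n(\varphi,\psi)=O(\tau^n)$ for
every such pair. If there is no such $\mu$, put $\tau_\eta=1$. Note that
$\tau_\eta$ is nonincreasing in $\eta$.

We say that $f$ satisfies $\mathrm{CE}(\rho)$ if
$|(f^n)'(fc)|\ge\rho^n$ for every $c\in C$ and every $n\ge1$ for which
the left side is defined. Critical orbits are allowed to fall into $S$.
Let
$$m_\eta=\int_{S^1}|f'x|^{-\eta}dx\qquad(0<\eta\le1/2).$$
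This number is independent of $a$ and is of order $L^{-\eta}$.

\begin{theorema}
There is $K>1$, depending only on $\Phi$, such that if $K\le\rho\le L$
and $f=f_{a,L}$ satisfies $\mathrm{CE}(\rho)$, then $f$ has an ergodic
invariant probability $\mu$ equivalent to Lebesgue measure. Moreover:
\smallskip

\noindent{\rm(1)} $\tau_\eta<1$ for every $\eta$, and
$$|\tau_\eta-m_\eta|\le K\rho^{-1/2}\quad(\eta\le1/2),\qquad
\tau_\eta\le K\rho^{-1/2}\quad(\eta\ge1/2);$$

\noindent{\rm(2)} the Central Limit Theorem holds for all H\"older
observables.
\end{theorema}

The case $\rho=L^{1/1000}$ contains \cite[Theorem A]{T}, and shows that
the recurrence conditions (G1) and (G3) used there can be dropped.

For smooth interval maps, exponential mixing goes back to Keller and
Nowicki \cite{KN} and Young \cite{Y1}. The multimodal case is treated in
\cite{BLS}, and Rivera-Letelier \cite{RL} characterized when it occurs.
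Maps with critical points and power-law singularities are treated in
\cite{DHL,LM}, under hypotheses involving recurrence. To our knowledge,
matching upper and lower bounds on the rate were not known for the
present family. For uniformly expanding maps, the essential spectral
radius of the transfer operator on $C^\eta$ is the exponential of the
pressure of $-(1+\eta)\ln|f'|$ \cite{CI,GL}. The number $m_\eta$ plays
that role in Theorem A.

Our second result describes the distribution of $\tau_\eta$ over the
whole parameter interval.

\begin{theoremb}
Write $\eta_*=\min\{\eta,1/2\}$. There are $K>1$ and $\gamma>0$,
depending only on $\Phi$, such that the following hold for $L\ge K$.
\smallskip

\noindent{\rm(1)} If $0<\eta\le1$ and $KL^{-\eta_*}\le\tau<1$, then
$$\frac{1}{KL\tau^2}\le\left|\{a\in[0,1)\colon\tau_\eta>\tau\}\right|
\le\frac{K}{L\tau^2}.$$

\noindent{\rm(2)} Outside a set of parameters of measure at most
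$L^{-\gamma}$, we have $\tau_\eta\ge K^{-1}L^{-\eta_*}$ for every
$\eta\in(0,1]$.
\smallskip

\noindent{\rm(3)} For fixed $\eta<1/2$, the function
$a\mapsto L^\eta\tau_\eta$ converges in measure, as $L\to\infty$, to the
constant $\int_0^1|\Phi/\Phi'|^\eta dx$.
\end{theoremb}

Upper bounds on measures are proved for outer measure, and lower bounds
for inner measure. The theorem exhibits a transition at $\eta=1/2$.
Below it, the rate is asymptotically independent of $a$. From there on,
additional H\"older regularity does not improve the order $L^{-1/2}$,
and $\sqrt L\,\tau_\eta$ exceeds a large number $s<\sqrt L$ with
probability of order $s^{-2}$. We do not identify a limit law in this
second range, and we make no claim for small $L$.

To prove Theorem A we let the transfer operator act on a Lipschitz
background together with inverse square root spikes along the critical
orbits. This description of densities is due to Ruelle \cite{R}, for
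analytic unimodal Misiurewicz maps. Towers over the critical orbit
appear in \cite{KN,Y1}, and with smooth cutoffs in Baladi and Smania
\cite{BS}. The point of our version is a one-step estimate that is
uniform in the position of the spike, so that recurrence plays no role.
For Theorem B we also need a sharp parameter exclusion. It uses the
binding idea of Benedicks and Carleson \cite{BC} and distortion
intervals as in \cite{Ts,TW}.

Section 2 studies one iterate of the transfer operator, and Section 3
proves Theorem A. Section 4 contains the parameter exclusion. In
Section 5 we show that the spikes prevent faster mixing, and we prove
Theorem B.

\section{Properties of the transfer operator}
No assumption on $a$ is made in this section.

\subsection{Elementary facts}
Throughout, $L$ is large. The letters $K$ and $\kappa$ denote large and
small positive constants depending only on $\Phi$, whose values may
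change from line to line. The symbols $\lesssim$ and $\asymp$, and
$O(\cdot)$ from now on, refer to such constants. The letter $H$ denotes
constants that may also depend on $a$, $L$, $\rho$ and $\eta$, but not
on the number of iterates.

We write $|x-y|$ for the distance on $S^1$, $B(x,r)$ for balls, and
$\ang u$ for the function $x\mapsto|x-u|$. Let $d_C$, $d_S$ and $d$ be
the distances to $C$, $S$ and $C\cup S$. The points of $C\cup S$ are
separated uniformly in $L$. From $f'=1+L\Phi'/\Phi$ one gets (see
\cite[Lemma 2.1]{TW})
\begin{equation}\label{basic}
|f'|\asymp Ld_C/d_S,\qquad|f''|\lesssim L/d_S^2,
\end{equation}
and $|f''|\asymp L$ on a neighborhood of $C$ of fixed size. Hence
\begin{equation}\label{basic2}
|f''/f'|\lesssim1/d,\qquad Ld\lesssim|f'|\lesssim L/d,\qquad
\min\{L,|f'|\}\lesssim Ld_C.
\end{equation}
Put $\cL_tg(y)=\sum_{fx=y}g(x)|f'x|^{-t}$ and $\cL=\cL_1$.

\subsection{Short and long preimages}
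Fix $u\in S^1\setminus C$. For $x\in S^1$ let $z=z(x)$ be a nearest
point of $C\cup S\cup\{u\}$, and put
$$\delta(x)=|x-z|,\qquad r(x)=|f'x|\,\delta(x).$$
On $B(x,\delta(x)/2)$ the functions $\delta$, $d_C$, $d_S$, $\ang u$,
$|f'|$ and $r$ vary by bounded factors. We call $x$ \emph{short} if
$r(x)<1$.

\begin{lemma}\label{short}
{\rm(a)} Every point has at most $K$ short preimages. If $x$ is short,
then $z\notin S$ and $|fx-fz|\lesssim r(x)$. If moreover $z=u$, then
$|f'u|\lesssim|f'x|$. If instead $z\in C$, then
$r(x)\asymp L\delta(x)^2$ and $|x-u|\ge\max\{\delta(x),|u-z|/2\}$.

\noindent{\rm(b)} Let $w,\tilde w\ge0$, and suppose that
$w(x)\lesssim\tilde w$ on $B(x,\delta(x)/2)$ whenever $r(x)\ge1/2$.
Then $\cL(w1_{\{r\ge1/2\}})\lesssim\int\tilde w$.
\end{lemma}

\begin{proof}
Let $x$ be short. If $d_S(x)\le d_C(x)$, then \eqref{basic} gives
$\delta(x)\lesssim d_S(x)/L$. Otherwise $d_S(x)\gtrsim1$ and
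$\delta(x)\lesssim L^{-1/2}$. In both cases $\delta(x)\le d_S(x)/2$.
Thus $z\notin S$, and $|f'|\lesssim|f'x|$ on the arc from $z$ to $x$. A
lift of $f$ maps this arc monotonically onto an interval of length
$\lesssim r(x)<1$. Part (a) follows from this, \eqref{basic} and the
triangle inequality.

If $r(x)\ge1/2$, then $B(x,\kappa/|f'x|)$ lies in $B(x,\delta(x)/2)$ and
is mapped monotonically into $B(fx,1/4)$. For distinct preimages of one
point these balls are disjoint. Integrating $\tilde w$ over them gives
(b).
\end{proof}

\subsection{Decomposition of a spike}
Let $\mathcal B_u$ be the Banach space of functions $g$ that are locally
Lipschitz on $S^1\setminus\{u\}$ and satisfy
$$\|g\|_u=\operatorname{ess\,sup}\ \ang u^{1/2}\left(|g|+\ang u|g'|\right)
<\infty.$$
Fix a smooth $\theta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$
and to $0$ on $[1,\infty)$. For $0<\eps\le\eps_0$ and $c\in C$ put
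$\chi_c(x)=\theta\big(|x-c|/(\eps|u-c|)\big)$. Here $\eps_0\le1/4$ is a
constant so small that these functions have disjoint supports and
$z(x)=c$ on the support of $\chi_c$. We take $\eps=\eps_0$ except in
Section \ref{early}. Split $\cL$ into the positive operators
\begin{gather*}
\cR_ug=\cL\big((1-\theta(r))g\big),\qquad
\cC_{u,c}\,g=\cL\big(\theta(r)\chi_cg\big)\quad(c\in C),\\
\cT_ug=\cL\Big(\theta(r)\big(1-\textstyle\sum_c\chi_c\big)g\Big).
\end{gather*}
The first gives a regular function, the second creates a spike at $fc$,
and the third transports the spike from $u$ to $fu$.

\begin{lemma}\label{split}
Let $L\ge K\eps^{-2}$ and $\|g\|_u\le1$. With constants independent of
$\eps$:
\smallskip

\noindent{\rm(a)} $\Lip(\cR_ug)\lesssim(Ld_C(u))^{-1/2}$;

\noindent{\rm(b)} $\|\cC_{u,c}1\|_{fc}\lesssim L^{-1/2}$,\quad
$\|\cC_{u,c}\,g\|_{fc}\lesssim(Ld_C(u))^{-1/2}$,\quad and
$$\|\cC_{u,c}\,g-g(c)\,\cC_{u,c}1\|_{fc}\lesssim
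(Ld_C(u))^{-1/2}\min\{\eps,L^{-1/2}/d_C(u)\};$$

\noindent{\rm(c)} $\cT_u=0$ if $u\in S$, and otherwise
$\|\cT_ug\|_{fu}\lesssim\eps^{-3}|f'u|^{-1/2}$;

\noindent{\rm(d)} if $u\in S$, and $\tilde g$ is a Lipschitz function
supported within distance $R$ of one point of $C\cup S$ with
$|\tilde g|+d|\tilde g'|\le N$, then $\Lip(\cR_u\tilde g)\lesssim NR$
and $\|\cC_{u,c}\,\tilde g\|_{fc}\lesssim N$.
\end{lemma}

\begin{proof}
Each of the cutoffs $\chi$ above satisfies $|\chi'|\lesssim1/\delta$.
Put $w=|g|+\delta|g'|\le\ang u^{-1/2}$. By \eqref{basic2}, a preimage
$x$ of $y$ contributes at most
\begin{equation}\label{contr}
\frac{w(x)}{|f'x|}\ \text{ to }\ |\cL(\chi g)(y)|,\qquad
\frac{Kw(x)}{r(x)|f'x|}\ \text{ to }\ |(\cL(\chi g))'(y)|.
\end{equation}

(a) The cutoff vanishes near $C$, and near $u$ unless $u\in S$. So
$\cR_ug$ is the periodization of a locally Lipschitz function on
$\mathbb R$. By Lemma \ref{short}(b),
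$$\Lip(\cR_ug)\lesssim\int\ang u^{-1/2}(1+r)^{-1}dx.$$
Where $z=u$ we have $r\gtrsim Ld_C(u)\ang u$. Where $z\in C$ we have
$r\gtrsim L\ang z^2$ and $\ang u\ge d_C(u)/2$. Where $z\in S$ we have
$r\gtrsim L$. Each region contributes $\lesssim(Ld_C(u))^{-1/2}$.

(b) The relevant preimages are short with $z=c$. For them
$|f'x|\asymp(Lr(x))^{1/2}$ and $r(x)\gtrsim|y-fc|$. Thus \eqref{contr}
gives
\begin{equation}\label{create}
\|\cC_{u,c}\,g\|_{fc}\lesssim L^{-1/2}\sup\big(|g|+\ang c|g'|\big),
\end{equation}
the supremum being over $\ang c\le\min\{\eps|u-c|,KL^{-1/2}\}$. Apply
this to $1$, to $g$ and to $g-g(c)$.

(c) For a short preimage with $z=u$,
$$w/|f'|\le|f'|^{-1/2}r^{-1/2}\lesssim|f'u|^{-1/2}r^{-1/2},\qquad
r\gtrsim|y-fu|.$$
For a short preimage with $z=c\in C$ and $\chi_c\ne1$, we have
$|u-c|\le2\delta/\eps\lesssim L^{-1/2}/\eps$. Hence $u$ is close to $c$,
$|f'u|\asymp L|u-c|$, and $|y-fu|\lesssim r/\eps^2$. In this case too
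$$w/|f'|\lesssim(L|u-c|)^{-1/2}r^{-1/2}\asymp|f'u|^{-1/2}r^{-1/2}.$$
Now use \eqref{contr}. Neither case occurs if $u\in S$.

(d) Here $\delta=d$. Use \eqref{create} for the second bound. For the
first, use \eqref{contr} and Lemma \ref{short}(b), with $\tilde w$ equal
to $N$ on the concentric ball of radius $2R$ and to zero elsewhere.
\end{proof}

\subsection{A few weighted estimates}
Let $E=\{d_C>L^{-1/2}\}\setminus S$.

\begin{lemma}\label{weighted}
Let $0<\eta\le1/2$ and $t=1+\eta$.
\smallskip

\noindent{\rm(a)} For $t/2\le\beta<1$,
$$\cL_t\ang u^{-\beta}\lesssim|f'u|^{\beta-t}\ang{fu}^{-\beta}
+(Ld_C(u))^{\beta-t}
\Big(\sum_c\ang{fc}^{-\beta}+\frac{L^{1-\beta}}{1-\beta}\Big),$$
where the first term is omitted if $u\in S$.

\noindent{\rm(b)} $|\cL_t1_E-m_\eta|\lesssim L^{-t/2}$, and
$\cL_t1\le m_\eta+KL^{-t/2}\sum_c\ang{fc}^{-t/2}$.
\end{lemma}

\begin{proof}
(a) A short preimage with $z=u$ contributes $|f'|^{\beta-t}r^{-\beta}$.
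A short preimage with $z\in C$ satisfies
$\ang u^{-\beta}\lesssim\delta^{t-2\beta}d_C(u)^{\beta-t}$, so it
contributes $\lesssim(Ld_C(u))^{\beta-t}r^{-\beta}$. Lemma
\ref{short}(a) turns these into the stated terms. By Lemma
\ref{short}(b), the other preimages contribute at most
$$K\int(Ld_C)^{-\eta}\ang u^{-\beta}dx\lesssim
\frac{(Ld_C(u))^{-\eta}}{1-\beta}\le
(Ld_C(u))^{\beta-t}\frac{L^{1-\beta}}{1-\beta}.$$
For the first inequality, split the integral at $d_C=d_C(u)/2$.

(b) On each component of $E$, regard $|f'|^{-t}$ as a function of the
lifted image point, and extend it by zero. Its sum over a coset of
$\mathbb Z$ differs from its integral by at most its total variation,
which is $\lesssim L^{-t/2}$ by \eqref{basic}. The integrals add up to
$\int_E|f'|^{-\eta}=m_\eta+O(L^{-t/2})$. A point $y$ has at most $K$
preimages outside $E$, and one near $c$ contributes
$\lesssim(L|y-fc|)^{-t/2}$.
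\end{proof}

\section{Decay of correlations}
In this section $f$ satisfies $\mathrm{CE}(\rho)$ with $K\le\rho\le L$.
We prove the following.

\begin{prop}\label{rate}
There is an invariant probability density $h\ge1/2$ such that
$\mu=h\,dx$ is mixing. Moreover:
\smallskip

\noindent{\rm(a)} $\tau_\eta\le m_\eta+K\rho^{-1/2}$ for $0<\eta<1/2$;

\noindent{\rm(b)} $\tau_\eta\ge m_\eta-KL^{-(1+\eta)/2}$ for
$0<\eta\le1/2$.
\end{prop}

The density is constructed in Section \ref{tower}. Parts (a) and (b) are
proved in Sections \ref{upper} and \ref{lower}.

\subsection{Contraction on a tower}\label{tower}
For $c\in C$ put $v_j^c=f^{j+1}c$ and $D_j^c=|(f^j)'v_0^c|$, as long as
these are defined. Note that $v_j^c\notin C$. Let
$\alpha_{c,j}=(\rho/4)^{j/2}(D_j^c)^{-1/2}$. By $\mathrm{CE}(\rho)$ and
the last inequality of \eqref{basic2},
\begin{equation}\label{alpha}
\begin{gathered}
\alpha_{c,j}\le2^{-j},\qquad
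\alpha_{c,j}|f'v_j^c|^{-1/2}=2\rho^{-1/2}\alpha_{c,j+1},\\
\alpha_{c,j}(Ld_C(v_j^c))^{-1/2}\lesssim2^{-j}\rho^{-1/2}.
\end{gathered}
\end{equation}

Let the index $i$ range over the pairs $(c,j)$ and one more symbol $0$.
Put $u_{c,j}=v_j^c$, and fix $u_0\in S$. Consider families $\bg=(g_i)$
with $g_i\in\mathcal B_{u_i}$ and $g_0$ Lipschitz on $S^1$, for which
$$\|\bg\|=\max\Big\{\Lip(g_0),\
\sup_{c,j}\|g_{c,j}\|_{v_j^c}/\alpha_{c,j}\Big\}<\infty.$$
Put $\pi\bg=\sum_ig_i\in L^1$ and $I(\bg)=\int\pi\bg\,dx$. These
families form a Banach space with norm $\|\bg\|+|I(\bg)|$. This norm
dominates $\|g_0\|_{u_0}$ and $\|\pi\bg\|_{L^1}$ up to a factor $K$. We
identify a Lipschitz function with the family that has it as its only
component, at the index $0$.

Define
\begin{gather*}
(\hL\bg)_0=\sum_i\cR_{u_i}g_i,\qquad
(\hL\bg)_{c,0}=\sum_i\cC_{u_i,c}\,g_i,\\
(\hL\bg)_{c,j+1}=\cT_{v_j^c}\,g_{c,j}.
\end{gather*}
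This operator is positive, and $\pi\hL=\cL\pi$. Lemma \ref{split} and
\eqref{alpha} give
\begin{equation}\label{LY}
\|\hL\bg\|\le\lambda\|\bg\|+KL^{-1/2}|I(\bg)|,\qquad
\lambda=K\eps^{-3}\rho^{-1/2}.
\end{equation}
We take $\rho$ so large that $\lambda\le1/2$. Then $\hL$ contracts the
affine space $\{I=1\}$. Its fixed point $\bh=\lim\hL^n1$ has nonnegative
components and satisfies $\|\bh\|\lesssim L^{-1/2}$. So $h=\pi\bh$ is an
invariant density with $h\ge h_0\ge1-KL^{-1/2}\ge1/2$, and
\begin{equation}\label{decay}
\|\cL^n\pi\bg-I(\bg)h\|_{L^1}\lesssim\lambda^n(\|\bg\|+|I(\bg)|).
\end{equation}
Lipschitz functions are dense in $L^1$, so $\mu$ is mixing. Finally,
\begin{equation}\label{dual}
\sup_{\|\varphi\|_\infty\le1}|\Cor_n(\varphi,\psi)|
=\Big\|\cL^n(\psi h)-h\int\psi\,d\mu\Big\|_{L^1}.
\end{equation}
Taking $\bg=\psi\bh$ in \eqref{decay} already gives $\tau_1\le\lambda$.

\subsection{Upper estimate}\label{upper}
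Fix $\eta<1/2$. Put $t=1+\eta$ and $q=m_\eta+K\rho^{-1/2}$, with $K$
large. We may assume $\lambda\le q<1$. For $\beta\in\{t/2,\,t-1/2\}$ let
$$W_\beta=\sum_{c,j}\alpha_{c,j}^{2(t-\beta)}\ang{v_j^c}^{-\beta},
\qquad W=W_{t-1/2}=\sum_{c,j}\alpha_{c,j}\ang{v_j^c}^{-1/2-\eta}.$$

\begin{lemma}\label{growth}
$\int(\cL_t^kW)\,d_C^{\eta-1}dx\le H(k+1)q^k$ for every $k\ge0$.
\end{lemma}

\begin{proof}
As $2(t-\beta)\ge1$, Lemma \ref{weighted}(a) and \eqref{alpha} give
$$\cL_tW_\beta\lesssim\rho^{-1/2}
\left(W_\beta+L^{1-\beta}/(1-\beta)\right).$$
By Lemma \ref{weighted}(b), $\cL_t1\le V:=m_\eta+KL^{-t/2}W_{t/2}$.
Since $L^{1-t}\asymp m_\eta$, it follows that $\cL_tV\le qV$ and
$\cL_tW\le qW+HV$. Hence $\cL_t^kW\le H(k+1)q^k(W+V)$.

For both values of $\beta$ we have $0<\beta-\eta\le1/2$ and $\beta<1$,
so
$$\int\ang u^{-\beta}d_C^{\eta-1}dx\le Hd_C(u)^{\eta-\beta}
\le Hd_C(u)^{-1/2}.$$
By \eqref{alpha}, $(W+V)d_C^{\eta-1}$ is therefore integrable.
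\end{proof}

Let $\phi$ be a smooth probability density supported in $(-1,1)$. For
dyadic $\ell\le1/4$ put $\phi_\ell=\ell^{-1}\phi(\cdot/\ell)$ and
$b_{x,\ell}=(\phi_{\ell/2}+\phi_\ell)(\cdot-x)$.

\begin{lemma}\label{bump}
If the orbit of $x$ avoids $C\cup S$ and $n\ge1$, then
$$\|\cL^nb_{x,\ell}-2h\|_{L^1}\le Hn^2\ell^{-\eta}\sum_{k<n}
\lambda^{n-k}|(f^k)'x|^{-\eta}d_C(f^kx)^{\eta-1}.$$
\end{lemma}

\begin{proof}
Put $\ell_k=\ell|(f^k)'x|$, and let $k<n$ be the least index with
$\ell_k>\kappa\,d(f^kx)/n$. If there is none, then $\ell_{n-1}\le1$. The
left side is at most $4$, so the term with index $n-1$ suffices.

Suppose that $k$ exists. By \eqref{basic2} we have $\ell_k\lesssim L$.
Also $\sum_{i<k}\ell_i/d(f^ix)\le\kappa$. By \eqref{basic2} and
induction on $i\le k$, each $f^i$ has distortion at most $2$ on
$B(x,\ell)$, and $|(f^k)''/(f^k)'|\lesssim1/\ell$ there. So
$g=\cL^kb_{x,\ell}$ is supported in $B(f^kx,2\ell_k)$, with
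$|g|\le H/\ell_k$ and $|g'|\le H/\ell_k^2$.

Lemma \ref{split}(d) now applies to $g$, with $R=Hn\ell_k$ and
$N=Hn/\ell_k$. Moreover $\cC_{u_0,c}\,g=0$ unless
$d_C(f^kx)\le Hn\ell_k$. As $\ell_k\le H$, we get
$$\|\hL g\|+|I(g)|\le Hn^2\ell_k^{-\eta}d_C(f^kx)^{\eta-1}.$$
Apply \eqref{decay} to the remaining $n-k-1$ iterates.
\end{proof}

Let $\|\psi\|_{C^\eta}\le1$ and $G=\psi h$. The bounds on the components
of $\bh$ give
$$|G(x)-G(y)|\le H|x-y|^\eta(W(x)+W(y)).$$
Indeed, for the component at $u$, use the bound on the derivative if
$|x-y|\le\frac12\min\{|x-u|,|y-u|\}$, and the bound on the function
otherwise. The mean of $W$ over any ball centered at $x$ is at most
$HW(x)$, since this holds uniformly for each $\ang u^{-1/2-\eta}$.
Therefore $G_\ell=(\phi_{\ell/2}-\phi_\ell)*G$ satisfies
$|G_\ell|\le H\ell^\eta W$. By telescoping,
$$G=\phi_{1/4}*\phi_{1/4}*G+\sum_\ell\int G_\ell(x)\,b_{x,\ell}\,dx
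\quad\text{in }L^1.$$

We estimate the contribution of each term to \eqref{dual}. The first is
Lipschitz and contributes at most $H\lambda^n$. The terms with
$\ell^\eta\le q^n$ have total $L^1$ norm at most $Hq^n$. At most $Hn$
terms remain. By Lemmas \ref{bump} and \ref{growth}, each contributes at
most
$$Hn^2\sum_{k<n}\lambda^{n-k}\int(\cL_t^kW)\,d_C^{\eta-1}dx\le Hn^4q^n.$$
This proves Proposition \ref{rate}(a).

\subsection{Lower estimate}\label{lower}
Let $\eta\le1/2$ and $t=1+\eta$. All but at most $K$ components of
$E\setminus f^{-1}u_0$ are mapped bijectively onto
$S^1\setminus\{u_0\}$. Let $E'$ be the union of the components that are.
Lemma \ref{weighted}(b) gives $\cL_t1_{E'}\ge m_\eta-KL^{-t/2}$ off
$u_0$. On $E$ we have $|f'|\ge2$ and $|f''|\lesssim|f'|^2$, so the full
branch map $f|E'$ has bounded distortion. Its cylinders $\omega$ of
order $n$ thus satisfy
$$\sum_\omega|\omega|^t\gtrsim(m_\eta-KL^{-t/2})^n.$$

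Take a nonzero Lipschitz function $\psi_0\ge0$ supported in a closed arc
$J\not\ni u_0$, and put
$\psi=\sum_\omega|\omega|^\eta1_\omega\cdot\psi_0\circ f^n$. The
summands have disjoint supports and uniformly bounded $C^\eta$ norms, so
$\|\psi\|_{C^\eta}\le H$. Since $h\ge1/2$,
$$\Cor_n(1_J,\psi)=(1-\mu(J))\int\psi\,d\mu\ge
H^{-1}\sum_\omega|\omega|^t.$$
This proves Proposition \ref{rate}(b).

\subsection{Proof of Theorem A}
The constant $K$ in Proposition \ref{rate}(a) does not depend on $\eta$.
Let $\eta\uparrow1/2$ there, and use monotonicity and
$m_{1/2}\lesssim L^{-1/2}$. This gives $\tau_\eta\lesssim\rho^{-1/2}$
for $\eta\ge1/2$. Together with the proposition, it proves the displayed
bounds. Mollification gives $\tau_\eta\le\tau_1^\eta<1$ for every
$\eta$.

Let $\psi$ be H\"older with $\int\psi\,d\mu=0$, and put
$\psi_n=\cL^n(\psi h)/h$. Then $|\psi_n|\le\|\psi\|_\infty$, and
$\psi_n\to0$ exponentially in $L^1(\mu)$. Hence
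$\sum_n\|\psi_n\|_{L^2(\mu)}<\infty$. For an ergodic system this
condition implies that $n^{-1/2}\sum_{i<n}\psi\circ f^i$ converges in
distribution to a centered, possibly degenerate, normal law (Gordin
\cite{G}). \qed

\section{Parameter exclusion}
We now regard $v_i=v_i^c$ and $D_i=D_i^c$ as functions of $a$. Put
$$d_i=d(v_i),\qquad\Lambda_n=\prod_{i<n}Ld_i.$$
Let $\Omega_n(\rho)$ be the set of $a$ such that $\Lambda_k\ge\rho^k$
for all $k\le n$ and all $c\in C$. Let
$\Omega(\rho)=\bigcap_n\Omega_n(\rho)$. By \eqref{basic2},
\begin{equation}\label{DL}
D_k/D_i\ge K^{i-k}\Lambda_k/\Lambda_i\qquad(i\le k).
\end{equation}
In particular, $\mathrm{CE}(\rho/K)$ holds on $\Omega(\rho)$.

\begin{prop}\label{excl}
Let $K\le\rho\le L$ and $\vartheta=\max\{(\rho/L)^{1/2},\rho^{-1/4}\}$.
For all $c\in C$, $n\ge0$, $s>0$ and $T\ge1$:
\smallskip

\noindent{\rm(a)} $\displaystyle\int_{\Omega_n(\rho)\cap\{d_n\le s\}}
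\Lambda_n^{-1/2}da\le K^{n+1}\vartheta^n\rho^{-n/2}s$;
\smallskip

\noindent{\rm(b)} $|\{a\in\Omega_n(\rho)\colon
\Lambda_{n+1}<(T\rho)^{n+1}\}|\le(KT)^{n+1}\vartheta^n\rho/L$;
\smallskip

\noindent{\rm(c)} $|[0,1)\setminus\Omega(\rho)|\lesssim\rho/L$.
\end{prop}

Sections \ref{dist} and \ref{comb} prepare the counting argument, which
is carried out in Section \ref{count}.

\subsection{Bounded distortion}\label{dist}
Put $A_k=1+\sum_{i<k}D_i/d_i$ and $r_k=D_k/A_k$. The next lemma is a
version of the parameter distortion estimates in \cite[Section 3.1]{TW}.

\begin{lemma}\label{param}
There is $\kappa_0>0$ with the following property. Let
$a\in\Omega_n(\rho)$ and $k\le n$. On the closed interval of radius
$\kappa_0/A_k(a)$ about $a$, the functions $\Lambda_k$ and $D_k$ stay
within a factor $2$ of their values at $a$, and
$D_k(a)/4\le|\partial_av_k|\le4D_k(a)$.
\end{lemma}

\begin{proof}
We prove the assertions for each $i\le k$, by induction, on this fixed
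interval. If they hold for all $l<i$, then every $a'$ in the interval
satisfies
$$\sum_{l<i}\frac{|v_l(a')-v_l(a)|}{d_l(a)}\le4\kappa_0.$$
By \eqref{basic2}, this gives the claims on $\Lambda_i$ and $D_i$. We
have
$$\partial_av_i=(f^i)'(v_0)\sum_{l=0}^i\frac1{(f^l)'(v_0)}.$$
Since $\rho$ is large, $D_l(a')\ge10^l/2$ for $l\le i$. So the sum lies
in $[1/2,2]$.
\end{proof}

\subsection{Combinatorial structure}\label{comb}
Fix $c$, $n\ge1$ and $a\in\Omega_n(\rho)$. Let $M$ be a large constant,
chosen in the next proof. Call $k<n$ a \emph{cut time} if
$M^kD_k/d_k\ge M^iD_i/d_i$ for every $i<k$. In particular $0$ is a cut
time. List the cut times in increasing order, followed by $n$. For
consecutive entries $j<k$ of the list, put
\begin{gather*}
p=k-j,\qquad x=d_j,\qquad G=D_k/D_j,\qquad\hat G=\Lambda_k/\Lambda_j,\\
P=G\hat G,\qquad\zeta=\min\{1,xG/d_k\}.
\end{gather*}
There is no cut time strictly between $j$ and $k$, so
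\begin{equation}\label{nocut}
xD_i/D_j\le M^{j-i}d_i\qquad(j<i<k).
\end{equation}
From this and the definitions,
\begin{equation}\label{cuts}
A_k\le2A_{j+1},\qquad r_k\le xG,\qquad\zeta\ge M^{-p}\ \text{ if }k<n.
\end{equation}

\begin{lemma}\label{bind}
{\rm(a)} $\hat G\ge K^{-p}Lx\rho^{p-1}$ and $x\le K^p\rho^{-(p-1)/2}$.

\noindent{\rm(b)} If $x|f'v_j|>1$, then $p=1$ and $1/G\le x$.

\noindent{\rm(c)} If $x|f'v_j|\le1$, then $x=|v_j-e|$ for some $e\in C$,
and $\zeta\le K^pP\rho^{-p}$. If moreover $|a'-a|\le8x/D_j$ and
$0<|v_j(a')-e|\le x$, then the values of $P/x^2$ at $a$ and at $a'$
agree up to a factor $K^p$.
\end{lemma}

\begin{proof}
Part (b) follows from \eqref{nocut} with $i=j+1$, and (a) is trivial for
$p=1$. So assume $x|f'v_j|\le1$. By \eqref{basic}, the nearest point $e$
of $C\cup S$ is critical, and $|f'v_j|\asymp Lx$.

Let $|a'-a|\le8x/D_j$ and $|y-e|\le x$. We claim that
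\begin{equation}\label{shadow}
|f_{a',L}^{\,i-j}(y)-v_i(a)|\le K_1^{i-j}xD_i/D_j\qquad(j<i\le k),
\end{equation}
where $K_1$ depends only on $\Phi$ and we choose $M=2K_1$. For $i=j+1$
the left side is $\lesssim Lx^2+x/D_j$, which suffices as $D_{j+1}\ge1$.
If \eqref{shadow} holds for some $i<k$, its right side is at most
$d_i/2$ by \eqref{nocut}. The next iterate then multiplies the distance
by at most $K|f'v_i|$, and adds at most
$|a'-a|\le8xD_{i+1}/D_j$. This proves the claim.

For $j<i<k$, the values of $d$ along the two orbits are therefore
comparable, and so are those of $|f'|$. Taking $y=v_j(a')$ gives the
last assertion of (c).

Now take $a'=a$ and $y=e$, and apply the definition of $\Omega_n(\rho)$
to $e$. We obtain
\begin{gather*}
\prod_{j<l<i}Ld_l\ge(\rho/2)^{i-j-1}\qquad(j<i\le k),\\
\rho^p\le K^p\,\frac{\hat G}{x}\,(d_k+xG)\le2K^pP/\zeta.
\end{gather*}
The second line completes (c). The first line with $i=k$ gives the bound
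on $\hat G$. If $p\ge2$, take $i=k-1$ in the first line and in
\eqref{nocut}. With \eqref{DL}, this gives
$K^{-p}Lx^2\rho^{p-2}\le1$, and the bound on $x$ follows.
\end{proof}

\subsection{Proof of Proposition \ref{excl}}\label{count}
Part (a) is clear for $n=0$. For $n\ge1$ there are at most $2^n$
possible lists. So it suffices to integrate over the set $X$ of those
$a\in\Omega_n(\rho)$ with $d_n\le s$ that have a given list.

For $k$ in the list, a \emph{$k$-cell} is a set $Y\subset X$ whose
diameter is at most $\kappa_0/A_k(a)$ for every $a\in Y$. Its
\emph{weight} is
$$w(Y)=\sup_Y\Lambda_k^{-1/2}D_k^{-1}(1+r_k)\quad\text{if }k<n.$$
For $k=n$ we replace $1+r_k$ by $\zeta+r_k$. Lift $v_k$ to $\mathbb R$
on the convex hull of $Y$, and group the points of $Y$ according to the
nearest point of the lift of $C\cup S$. We call these groups
\emph{passages}. By Lemma \ref{param} there are $\lesssim1+r_k$ of them.

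We first bound the measure of an $n$-cell $Y$. At each of its points,
$|Y|\lesssim s(1+r_n)/D_n$ and $|Y|\le r_n/D_n$. If $\zeta<1$, then
$r_n\le xG\le\zeta s$. Thus $|Y|\lesssim s(\zeta+r_n)/D_n$ in all cases,
and
\begin{equation}\label{last}
\int_Y\Lambda_n^{-1/2}da\lesssim s\,w(Y).
\end{equation}

Next let $j<k$ be consecutive, and let $Y$ be a $j$-cell. Divide each
passage of $Y$ according to the dyadic size of $x=d_j$. By
\eqref{cuts}, each piece has diameter
$$\lesssim\min\{1/A_j,\,x/D_j\}\lesssim1/A_{j+1}\le2/A_k.$$
So it is a union of at most $K$ $k$-cells $Y'$. Again by \eqref{cuts},
$$w(Y')\le K^p\sup_{Y'}\Lambda_j^{-1/2}D_j^{-1}
\left(\hat G^{-1/2}x+\hat G^{-1/2}\zeta/G\right).$$

We sum the two terms in parentheses over the dyadic sizes within one
passage. By Lemma \ref{bind}(a), the first gives at most
$K^pL^{-1/2}\rho^{-3(p-1)/4}$. In the case of Lemma \ref{bind}(b), the
second term is at most the first. In the case of Lemma \ref{bind}(c),
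\eqref{DL} gives $G\ge K^{-p}P^{1/2}$, so the second term is at most
$$K^pP^{-3/4}\min\{1,P\rho^{-p}\}.$$
By Lemma \ref{param}, the last assertion of Lemma \ref{bind}(c) applies
to any two such parameters in the passage, with $a$ the one having the
larger $x$. So $P$ is a fixed multiple of $x^2$, up to a factor $K^p$.
The sum over dyadic $x$ is then bounded by two geometric series, and is
at most $K^p\rho^{-3p/4}$.

Note that $\max\{L^{-1/2},\rho^{-3/4}\}=\vartheta\rho^{-1/2}$. Summing
over the passages gives
$$\sum_{Y'}w(Y')\le(K\vartheta\rho^{-1/2})^p\,w(Y).$$
The set $X$ is a union of at most $K$ $0$-cells, each of weight $2$.
Iterating the last inequality and using \eqref{last} proves (a).

On the set in (b) we have $d_n<s_0:=T^{n+1}\rho/L$. The part where
$d_n=0$ is null by (a). The part where $s/2<d_n\le s$ has measure at
most
$$\left(\frac{2(T\rho)^{n+1}}{Ls}\right)^{1/2}
K^{n+1}\vartheta^n\rho^{-n/2}s,$$
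by (a) and Markov's inequality. Summing over $s=2^{-l}s_0$, $l\ge0$,
gives (b).

Part (c) is trivial if $\rho\ge\kappa L$. Otherwise $\vartheta$ is
small, and we sum (b), with $T=1$, over $n$ and $c$. \qed

\section{Obstructions to faster mixing}
It remains to bound $\tau_1$ from below. We prove two such bounds, in
Sections \ref{early} and \ref{typical}, and then deduce Theorem B.

\begin{prop}\label{slow}
If $K\le\rho\le L/K$, then $\tau_1\ge\kappa\rho^{-1/2}$ on a set of
parameters of measure at least $\rho/(2L)$.
\end{prop}

\begin{prop}\label{edge}
There is $\gamma>0$ such that $\tau_1\ge\kappa L^{-1/2}$ outside a set
of parameters of measure $\lesssim L^{-\gamma}$.
\end{prop}

\subsection{Proof of Proposition \ref{slow}}\label{early}
We choose parameters for which the spike at a critical value covers its
own critical point, and so reproduces itself. Put $b=\rho/L$. Here
$\eps$ is small and is fixed at the end, depending only on $\Phi$. We
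assume that $1/\rho$ and $b$ are sufficiently small in terms of $\eps$.
All constants $K$, $\kappa$ and $O(\cdot)$ in the proof are independent
of $\eps$.
\smallskip

\noindent{\it Step 1: the parameters.} Fix $c_*\in C$. Consider the $a$
for which $b\le|fc_*-c_*|\le2b$ and $c_*$ lies on the side of $fc_*$
covered by the fold at $c_*$. They form an interval of length $b$.
Remove those for which $d(fc)<\kappa b$ for some $c$. For small $\kappa$
this removes measure at most $b/4$, and what is left lies in
$\Omega_1(\kappa\rho)$.

Apply Proposition \ref{excl}(b) with $\kappa\rho$ in place of $\rho$ and
$T=\eps^{-10}/\kappa$, for all $n\ge1$. Since $\vartheta$ is as small as
we wish, removing further measure at most $b/4$ ensures that
\begin{equation}\label{good}
\Lambda_n\ge(\eps^{-10}\rho)^n\qquad\text{for all }n\ge2
\text{ and all }c\in C.
\end{equation}
Fix one of the remaining parameters. It satisfies $\mathrm{CE}(\rho')$
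for some $\rho'\asymp\rho$. We use the tower of Section \ref{tower} with
this $\rho'$ and the present $\eps$.
\smallskip

\noindent{\it Step 2: reduction to a matrix.} On $\{I=0\}$ use the norm
$$\|\bg\|_*=\max\Big\{\eps\Lip(g_0),\
\sup_{c,j}\eps^{4j}\|g_{c,j}\|_{v_j^c}/\alpha_{c,j}\Big\}\le\|\bg\|.$$
Let $\|\bg\|_*\le1$. By \eqref{DL} and \eqref{good}, we have
$\sum\eps^{-4j}\alpha_{c,j}\lesssim\eps^{-4}$, hence
$\|g_0\|_{u_0}\lesssim\eps^{-4}$. For the same reason,
$$\eps^{-4j}\alpha_{c,j}(Ld_C(v_j^c))^{-1/2}\le(K\eps)^j\rho^{-1/2}
\qquad(j\ge1).$$
As $b\le\eps^{10}$, it follows that
\begin{equation}\label{rest}
\sum_{i\notin C\times\{0\}}\|g_i\|_{u_i}(Ld_C(u_i))^{-1/2}
\lesssim\eps\rho^{-1/2}.
\end{equation}

For $c,e\in C$ put $y_{c,e}(\bg)=b^{1/2}g_{c,0}(e)$, which is $O(1)$.
Let $x_e(\bg)$ be $b^{1/2}$ times the mean of $\pi\bg$ over
$B(e,\eps b)$. The mean of $\ang u^{-1/2}$ over this ball is
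$\lesssim d_C(u)^{-1/2}$. So \eqref{rest} and the bound on $g_{c,0}'$
give
\begin{equation}\label{xy}
x_e(\bg)=\sum_cy_{c,e}(\bg)+O(\eps).
\end{equation}

Put $\tilde\bg=\rho^{1/2}\hL\bg$. By Lemma \ref{split}(b) and
\eqref{rest},
$$\tilde g_{e,0}=L^{1/2}\sum_cy_{c,e}(\bg)\,\cC_{fc,e}1+O(\eps)
\quad\text{in }\mathcal B_{fe}.$$
By Lemma \ref{split}(a) and (c), the other components contribute
$O(\eps)$ to $\|\tilde\bg\|_*$. Hence
\begin{equation}\label{normy}
\|\tilde\bg\|_*\lesssim|y(\bg)|+\eps.
\end{equation}

Let $\sigma_e=\cC_{u_0,e}1$. The functions $\sigma_e$ and $\cC_{fc,e}1$
differ only through short preimages at distance $\gtrsim\eps b$ from
$e$. So their difference is $\lesssim1/(\eps\rho)\le\eps\rho^{-1/2}$.
Define a matrix $\mathsf M$ by
$\mathsf M_{e',e}=\rho^{1/2}\sigma_e(e')$. Then
\begin{equation}\label{yx}
y_{e,e'}(\tilde\bg)=\mathsf M_{e',e}\,x_e(\bg)+O(\eps).
\end{equation}
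The entries of $\mathsf M$ lie in $[0,K]$. By Step 1, the point $c_*$
has a preimage at distance $\asymp(b/L)^{1/2}$ from $c_*$. There
$|f'|\asymp\rho^{1/2}$ and the cutoffs defining $\sigma_{c_*}$ equal
one. Therefore $\nu:=\mathsf M_{c_*,c_*}\asymp1$.
\smallskip

\noindent{\it Step 3: the observable.} Since $h\ge1/2$, there is $\psi$
with Lipschitz norm $O(1)$ and $\int\psi\,d\mu=0$, equal to $1$ on a
neighborhood of $C$ of fixed size. Put
$$\bg_n=L^{1/2}\rho^{n/2}\hL^{n+1}(\psi\bh),\qquad
\mathbf x_n=x(\bg_n),\qquad N_n=\|\bg_n\|_*.$$
Write $\psi\bh=\psi+\psi(\bh-1)$. By \eqref{LY}, the second term
contributes $O(\eps)$ to $\bg_0$. The first contributes a family of norm
$O(1)$ whose component at $(c,0)$ is $L^{1/2}\sigma_c$. With
\eqref{xy}--\eqref{yx} we get
\begin{equation}\label{rec}
\begin{gathered}
\mathbf x_0=\mathsf M\mathbf 1+O(\eps),\qquad
\mathbf x_{n+1}=\mathsf M\mathbf x_n+O(\eps N_n),\\
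N_n\le K^{n+1},\qquad N_{n+2}\lesssim|\mathbf x_n|+\eps N_n,
\end{gathered}
\end{equation}
where $\mathbf 1=(1,\dots,1)$. As $\mathsf M$ is nonnegative,
\begin{equation}\label{below}
|\mathbf x_n|\ge\nu^{n+1}-K^{n+1}\eps.
\end{equation}

Suppose that $\tau_1<\nu\rho^{-1/2}/4$. Then \eqref{dual} gives
$|\mathbf x_n|\le H(\nu/4)^n$. For small $\eps$, \eqref{rec} gives the
same bound for $N_n$. The matrix $\mathsf M$ has bounded size and
bounded entries. So there is $R\in[2/\nu,3/\nu]$ at distance $\gtrsim1$
from the reciprocals of the moduli of its eigenvalues. By Cramer's rule,
$\|(1-z\mathsf M)^{-1}\|\lesssim1$ on $|z|=R$.

Let $\|\cdot\|_R$ be the $\ell^2$ norm of a sequence after
multiplication by $R^n$. It is finite for $(\mathbf x_n)$ and $(N_n)$.
Parseval's identity for $\sum\mathbf x_nz^n$ and \eqref{rec} give
$$\|\mathbf x\|_R\lesssim1+\eps\|N\|_R,\qquad
\|N\|_R\lesssim1+\|\mathbf x\|_R+\eps\|N\|_R.$$
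For small $\eps$ this yields $|\mathbf x_n|\le K(\nu/2)^n$, now with a
constant depending only on $\Phi$. Choose $n$ with $K2^{-n}<\nu/2$, and
then $\eps$ small. This contradicts \eqref{below}. \qed

\subsection{Proof of Proposition \ref{edge}}\label{typical}
Here we detect a spike that has been transported $n$ times along a
critical orbit.
\smallskip

\noindent{\it Step 1: the parameters.} Take $\rho=L^{2/3}$, so that
$\vartheta\rho^{-1/2}=L^{-1/2}$. Let $T$ be a large constant depending
only on $\Phi$, and let $Q=L^{2\gamma}$, with $\gamma\le1/3$ chosen in
Step 3. Apply Proposition \ref{excl}(a) with $s=1$, Markov's inequality,
and Proposition \ref{excl}(c). Outside a set of measure
$\lesssim L^{-\gamma}$, we have $a\in\Omega(\rho)$ and
\begin{equation}\label{typ}
\Lambda_n\ge Q^{-1}(L/T)^n\qquad\text{for all }n\ge0
\text{ and all }c\in C.
\end{equation}

\noindent{\it Step 2: separation.} We first show that for almost every
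$a\in\Omega(\rho)$ all critical orbits are dense. The sequence
$\Lambda_n(\rho/2)^{-n}$ tends to infinity, so it has infinitely many
record times $n$. At such a time,
$\Lambda_n/\Lambda_i\ge(\rho/2)^{n-i}$ for all $i<n$. Hence
$d_i\ge(\rho/2L)^{n-i}$ and $D_n/D_i\ge(\rho/K)^{n-i}$, which give
$A_n/D_n\lesssim L/\rho^2=L^{-1/3}$.

By Lemma \ref{param}, $v_n$ then maps $B(a,4/D_n)$ onto $S^1$ with
bounded distortion. So $a$ is not a density point of the set of
parameters for which the orbit of $c$ misses a given open arc. The claim
follows from Lebesgue's density theorem.

Fix $a$ satisfying \eqref{typ} and having dense critical orbits. Let
$V_n=\{v_j^e\colon e\in C,\ j<n\}$. Then for infinitely many $n$ there
is $c\in C$ with
\begin{equation}\label{sep}
\operatorname{dist}(v_n^c,V_n)\ge2^{-n}.
\end{equation}
Otherwise, for large $N$, all critical orbits would stay within
$2^{1-N}$ of the set $V_N$, which has at most $KN$ points.
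\smallskip

\noindent{\it Step 3: the essential spectrum.} Put
$\alpha^\circ_{c,j}=(L/4T)^{j/2}(D_j^c)^{-1/2}$. By \eqref{DL} and
\eqref{typ}, after enlarging $T$,
\begin{gather*}
\alpha^\circ_{c,j}\le Q^{1/2}2^{-j},\qquad
\alpha^\circ_{c,j}\,d(v_j^c)^{-1/2}\lesssim Q^{1/2}2^{-j},\\
d(v_j^c)\ge Q^{-1}T^{-j-1}.
\end{gather*}
Consider $\hL$ on the Banach space of complex families with $I=0$ and
$$\|\bg\|_\circ=\max\Big\{Q^{-1/2}\Lip(g_0),\
\sup_{c,j}\|g_{c,j}\|_{v_j^c}/\alpha^\circ_{c,j}\Big\}<\infty.$$
On this space $\|g_0\|_{u_0}\lesssim Q^{1/2}\|\bg\|_\circ$.

Let $\mathcal F\bg$ have components $\sum_ig_i(c)\,\cC_{u_i,c}1$ at the
indices $(c,0)$, and zero elsewhere. This is a norm convergent series of
finite rank operators, so $\mathcal F$ is compact. Lemma \ref{split}
gives
$$\|\hL-\mathcal F\|_\circ\lesssim L^{-1/2}\Big(1+Q^{1/2}\sum_{j\ge0}
2^{-j}\min\{1,L^{-1/2}QT^{j+1}\}\Big).$$
Choose $\gamma\le1/8$ with $T^{4\gamma}\le3/2$, and use
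$\min\{1,s\}\le s^{4\gamma}$. The expression in parentheses is then
bounded. So the essential spectral radius of $\hL$ is
$\lesssim L^{-1/2}$.

Outside a slightly larger disc, the spectrum consists of finitely many
eigenvalues of finite multiplicity. Hence there is a monic polynomial
$\mathcal P$, of degree $p$ say, with
\begin{equation}\label{poly}
\|\mathcal P(\hL)\hL^m\|_\circ\le H(KL^{-1/2})^m\qquad(m\ge0).
\end{equation}

\noindent{\it Step 4: the observable.} Take a large $n$ and a point $c$
as in \eqref{sep}, and put $\ell=T^{-3n}$. By \eqref{typ},
$\prod_{j\le2n}d(v_j^e)\ge2\ell$ for every $e\in C$. Let
$$\bar h=h_0+\sum_{e\in C,\ j\le2n}h_{e,j}\ge1/2.$$
Since $\hL\bh=\bh$, Lemma \ref{split}(c) and \eqref{typ} give
$\|h_{e,j}\|_{v_j^e}\le HK^jL^{-j/2}$. Thus
$\|h-\bar h\|_{L^1}\le H(K/L)^n$.

Let $\psi_1=\theta(\ang c/\ell)$. Let $\psi_2$ be a translate of
$\psi_1$ whose center is at distance $\gtrsim1$ from $C$ and at least
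$2\ell$ from $V_{2n+1}$. Choose $s>0$ so that $\psi=\psi_1-s\psi_2$
satisfies $\int\psi\bar h\,dx=0$, and put $g=\psi\bar h$. The support of
$\psi$ is at distance at least $\ell$ from $V_{2n+1}$. So $\psi$ and $g$
have Lipschitz norms at most $K^n$, and
\begin{equation}\label{trunc}
\|\psi h-g\|_{L^1}\le H(K/L)^n.
\end{equation}

Put $\mathbf G=\mathcal P(\hL)\hL^{n+1-p}g$. Its components at $(e,j)$
with $j\ge n$ all vanish, except for
$$G_{c,n}=\cT_{v_{n-1}^c}\cdots\cT_{v_0^c}\,\cC_{u_0,c}(\psi_1\bar h)
\ge0.$$
By \eqref{sep} and \eqref{poly}, the sum of the other components has
modulus at most $HK^nL^{-n/2}$ on $B(v_n^c,2^{-n-1})$.

Let $\xi=\kappa^nL^{-n/2}$, with $\kappa$ small. For $|x-c|\le\xi$ and
$0\le i\le n$, induction and \eqref{basic2} give
$$|f^{i+1}x-v_i^c|\le H\xi^2\prod_{l<i}\frac{KL}{d(v_l^c)}
\le H(K\kappa^2)^n.$$
For large $n$ this is much smaller than $\ell/L$. This justifies the
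induction, and it shows that every cutoff in the formula for $G_{c,n}$
equals one along the orbit of $x$. Hence $G_{c,n}$ has mass at least
$\xi$ in the ball $B(v_n^c,H(K\kappa^2)^n)$. The other components have
mass at most $H(K\kappa)^n\xi\le\xi/2$ there. So
$\|\pi\mathbf G\|_{L^1}\ge\xi/2$.

It follows that $\|\cL^mg\|_{L^1}\ge\xi/H$ for some $m$ with
$n+1-p\le m\le n+1$. The error \eqref{trunc} is $o(\xi)$, because $L$ is
large. By \eqref{dual}, there is $\varphi$ with $\|\varphi\|_\infty\le1$
and $|\Cor_m(\varphi,\psi)|\ge\xi/H$. This holds for infinitely many
$n$, with $\psi$ of Lipschitz norm at most $K^n$. Therefore
$\tau_1\ge\kappa K^{-1}L^{-1/2}$. \qed

\subsection{Proof of Theorem B}
(1) Let $\rho$ be a large constant multiple of $\tau^{-2}$. If the
constant in the hypothesis $\tau\ge KL^{-\eta_*}$ is large enough, then
$\rho\le L$ and $m_{\eta_*}\le\tau/2$. By Theorem A, $\tau_\eta\le\tau$
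on $\Omega(\rho)$. The upper bound now follows from Proposition
\ref{excl}(c).

If $\tau$ is below a small constant, the lower bound follows from
$\tau_\eta\ge\tau_1$ and Proposition \ref{slow}, applied with
$\rho=(\kappa/2\tau)^2$. For larger $\tau$, it suffices to show that
$\tau_\eta=1$ on a set of measure $\gtrsim1/L$. Around a critical point
there is an interval of length $\asymp1/L$ on which $|f'|<1/2$. A point
$x$ of this interval is an attracting fixed point when
$a=-L\ln|\Phi(x)|$ modulo $1$, and $da/dx=1-f'x\in(1/2,3/2)$. By
Poincar\'e recurrence, these maps have no invariant probability
equivalent to Lebesgue measure.

(2) For $\eta\le1/2$, apply Proposition \ref{rate}(b) on
$\Omega(L^{2/3})$. For $\eta>1/2$, use $\tau_\eta\ge\tau_1$ and
Proposition \ref{edge}. Decreasing $\gamma$ absorbs the constant in the
measure estimate.

(3) Take $\rho=L^{\eta+1/2}$. Then $|\Omega(\rho)|\to1$, and by
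Theorem A, $L^\eta|\tau_\eta-m_\eta|\to0$ uniformly on $\Omega(\rho)$.
Finally,
$$L^\eta m_\eta=\int_0^1\left|L^{-1}+\Phi'/\Phi\right|^{-\eta}dx
\longrightarrow\int_0^1|\Phi/\Phi'|^\eta dx,$$
because the integrands are $\lesssim d_C^{-\eta}$, and hence uniformly
integrable. \qed

\begin{thebibliography}{99}
\bibitem{BS} V. Baladi and D. Smania, Linear response for smooth
deformations of generic nonuniformly hyperbolic unimodal maps,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012).

\bibitem{BC} M. Benedicks and L. Carleson, The dynamics of the H\'enon
map, \emph{Ann. of Math.} 133 (1991).

\bibitem{BLS} H. Bruin, S. Luzzatto and S. van Strien, Decay of
correlations in one-dimensional dynamics, \emph{Ann. Sci. \'Ec. Norm.
Sup\'er.} 36 (2003).

\bibitem{CI} P. Collet and S. Isola, On the essential spectrum of the
transfer operator for expanding Markov maps, \emph{Comm. Math. Phys.}
139 (1991).

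\bibitem{DHL} K. D\'iaz-Ordaz, M. Holland and S. Luzzatto, Statistical
properties of one-dimensional maps with critical points and
singularities, \emph{Stoch. Dyn.} 6 (2006).

\bibitem{G} M. I. Gordin, The central limit theorem for stationary
processes, \emph{Soviet Math. Dokl.} 10 (1969).

\bibitem{GL} V. M. Gundlach and Y. Latushkin, A sharp formula for the
essential spectral radius of the Ruelle transfer operator on smooth and
H\"older spaces, \emph{Ergodic Theory Dynam. Systems} 23 (2003).

\bibitem{KN} G. Keller and T. Nowicki, Spectral theory, zeta functions
and the distribution of periodic points for Collet--Eckmann maps,
\emph{Comm. Math. Phys.} 149 (1992).

\bibitem{LM} S. Luzzatto and I. Melbourne, Statistical properties and
decay of correlations for interval maps with critical points and
singularities, \emph{Comm. Math. Phys.} 320 (2013).

\bibitem{RL} J. Rivera-Letelier, Asymptotic expansion of smooth interval
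maps, arXiv:1204.3071.

\bibitem{R} D. Ruelle, Structure and $f$-dependence of the a.c.i.m. for
a unimodal map $f$ of Misiurewicz type, \emph{Comm. Math. Phys.} 287
(2009).

\bibitem{T} H. Takahasi, Statistical properties of nonuniformly
expanding 1d maps with logarithmic singularities, arXiv:1009.5015.

\bibitem{TW} H. Takahasi and Q. Wang, Nonuniformly expanding 1d maps
with logarithmic singularities, arXiv:1106.1707.

\bibitem{Ts} M. Tsujii, Positive Lyapunov exponents in families of one
dimensional dynamical systems, \emph{Invent. Math.} 111 (1993).

\bibitem{Y1} L.-S. Young, Decay of correlations for certain quadratic
maps, \emph{Comm. Math. Phys.} 146 (1992).

\bibitem{Y2} L.-S. Young, Recurrence times and rates of mixing,
\emph{Israel J. Math.} 110 (1999).
\end{thebibliography}

\end{document}
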